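\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\fb}{\bar f}
\newcommand{\dbb}{\overline{\partial}_b}

\begin{document}
\title[A characterization of the CR sphere]{A Short Proof of the Li--Son--Wang Characterization of the CR Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $(M,\theta)$ is a connected, strictly pseudoconvex pseudohermitian manifold of dimension $2m+1$ with Reeb field $T=T_0$, and all functions are smooth. Components of tensors refer to a local frame $\{T_\alpha\}$ of $T^{1,0}(M)$ whose dual coframe satisfies
\[
d\theta=\I\sum_\alpha\theta^\alpha\wedge\overline{\theta^\alpha}.
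\]
The model is the unit sphere $\mathbb{S}^{2m+1}\subset\mathbb{C}^{m+1}$ with the contact form $\theta_{\mathbb S}=\sum_j(x_j\,dy_j-y_j\,dx_j)$. In Riemannian geometry, the sphere is singled out by the following theorem of Obata \cite{O}.

\begin{theorem}\label{obata}
If a complete connected Riemannian manifold $(M,g)$ of dimension at least $2$ carries a nonconstant real function $u$ with Hessian $D^2u=-ug$, then it is isometric to the unit sphere.
\end{theorem}

Li and Wang \cite{LW} found a CR counterpart for real functions. Li, Son and Wang \cite{LSW} then gave the following one for complex functions. Our purpose is to prove it by a short pointwise argument.

\begin{theorem}\label{main}
Let $(M,\theta)$ be closed, of dimension $2m+1\geq5$, and let $c>0$ be a constant. If a complex-valued function $f\not\equiv0$ on $M$ solves
\[
f_{\bar\alpha,\bar\beta}=0,\qquad f_{\bar\alpha,\beta}=-cf\delta_{\alpha\beta},
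\]
then there is a CR diffeomorphism $F:M\to\mathbb{S}^{2m+1}$ with $F^*\theta_{\mathbb S}=c\,\theta$.
\end{theorem}

The system comes from the spectral theory of the Kohn Laplacian $\square_bf=-f_{\bar\alpha,\alpha}$. Suppose $M$ is closed, $m\geq2$ and $Ric\geq\kappa>0$. The method of Chanillo, Chiu and Yang \cite{CCY} shows that the positive eigenvalues of $\square_b$ are at least $m\kappa/(m+1)$. An eigenfunction attaining this bound solves the system with $c=\kappa/(m+1)$; see \cite[Section 4]{LSW}. Theorem \ref{main} therefore says that only the sphere attains the bound. The corresponding rigidity in dimension $3$ is due to Case and Yang \cite{CY}, whose short argument uses an identity special to that dimension (see Remark \ref{three}).

The difficulty in Theorem \ref{main} is to show that the pseudohermitian torsion $A$ vanishes. In \cite{LSW} (we always refer to the arXiv version) one first shows by unique continuation that $\{\dbb f\neq0\}$ is dense. A curvature computation, the Bochner formula, the Paneitz operator and a second integral identity are then combined to make $|A|$ constant, and a further argument shows that the constant is zero. We replace all of this by the second derivative test for the single function
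\[
W=\left(|f|^2+|\dbb f|^2\right)|A|^2 .
\]
It vanishes wherever $\dbb f=0$, and it cannot have a positive maximum anywhere else. No integration, curvature computation or unique continuation is needed. Apart from standard facts about the Tanaka--Webster connection and the round sphere, we quote only Theorem \ref{obata}.

Several elementary ingredients come from \cite{LSW}: the identities (\ref{sym}) and (\ref{df}), the function $\psi$ below, and the facts that $\psi$ is CR and that $\partial_b\psi$ is proportional to $\partial_b\fb$. The final passage through Obata's theorem follows \cite{LW,LSW}. All of these are proved again here. What we add is the repeated use of the rank argument of \cite{LSW} (Lemma \ref{rank}) and the maximum principle for $W$ (Proposition \ref{key}).

Section 2 fixes the notation and lists the standard formulas we need. Section 3 contains the proof of Theorem \ref{main}.

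\section{Preliminaries}

Let $\nabla$ be the Tanaka--Webster connection and $A_{\alpha\beta}=A_{\beta\alpha}$ its torsion. Subscripts denote covariant derivatives, taken from left to right, and repeated Greek indices are summed unless stated otherwise. Note that $\fb_\alpha$ means $T_\alpha\fb=\overline{f_{\bar\alpha}}$. We write $|\dbb f|^2=f_{\bar\alpha}\fb_\alpha$ and $|A|^2=\sum|A_{\alpha\beta}|^2$. Every complex function $u$ satisfies the commutation formulas \cite[Lemma 2.3]{L}
\begin{gather}
u_{\alpha,\beta}=u_{\beta,\alpha},\qquad
u_{\alpha,\bar\beta}-u_{\bar\beta,\alpha}=\I\,u_0\delta_{\alpha\beta},\label{c1}\\
u_{\alpha,\beta\gamma}-u_{\alpha,\gamma\beta}
=\I\left(A_{\alpha\gamma}u_\beta-A_{\alpha\beta}u_\gamma\right),\label{c2}\\
u_{\bar\alpha,\beta\gamma}-u_{\bar\alpha,\gamma\beta}
=\I\left(\delta_{\alpha\gamma}A_{\beta\sigma}-\delta_{\alpha\beta}A_{\gamma\sigma}\right)u_{\bar\sigma}.\label{c3}
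\end{gather}

If a real function $w$ has a local maximum at $p$, then
\begin{equation}\label{test}
w_{\alpha,\bar\alpha}(p)\leq0 .
\end{equation}
Indeed, write $T_\alpha=X_\alpha+\I\,Y_\alpha$ with $X_\alpha,Y_\alpha$ real. Since $dw(p)=0$, the left side equals $\sum_\alpha(X_\alpha^2w+Y_\alpha^2w)(p)$.

For a real tangent vector $X=Z+\bar Z+tT$ with $Z=z^\alpha T_\alpha$, set
\[
JX=\I\,(Z-\bar Z),\qquad g(X,X)=t^2+\sum_\alpha|z^\alpha|^2 .
\]
Then $g$ is a Riemannian metric, $J$ is skew-symmetric, $\theta=g(T,\cdot)$ and $d\theta=2g(J\cdot,\cdot)$. The tensors $g$, $J$ and $T$ are $\nabla$-parallel. When $A=0$, the torsion of $\nabla$ is $d\theta\otimes T$. In that case $u_{\bar\alpha,0}=u_{0,\bar\alpha}$, and the Levi-Civita connection of $g$ is
\begin{equation}\label{LC}
D_XY=\nabla_XY+\theta(X)JY+\theta(Y)JX-g(JX,Y)T,
\end{equation}
because the right side defines a torsion-free metric connection.

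\section{Proof of the Main Theorem}

Replacing $\theta$ by $c\theta$ leaves $\nabla$ unchanged and divides each $T_\alpha$ by $\sqrt c$. So we may take $c=1$. The system and its conjugate are then
\begin{equation}\label{sys}
f_{\bar\alpha,\bar\beta}=0,\qquad f_{\bar\alpha,\beta}=-f\delta_{\alpha\beta},\qquad
\fb_{\alpha,\beta}=0,\qquad \fb_{\alpha,\bar\beta}=-\fb\delta_{\alpha\beta}.
\end{equation}
Put
\[
E=|\dbb f|^2,\qquad N=|f|^2+E,\qquad K=\{E=0\}.
\]
By (\ref{sys}) we have $E_\alpha=-f\fb_\alpha$, and hence
\begin{equation}\label{dN}
N_\alpha=\fb f_\alpha .
\end{equation}

\begin{proposition}\label{first}
On $M$ we have
\begin{align}
A_{\alpha\beta}\fb_\gamma&=A_{\alpha\gamma}\fb_\beta,\label{sym}\\
f_\gamma&=\I\,A_{\gamma\sigma}f_{\bar\sigma}.\label{df}
\end{align}
Moreover, $W=N|A|^2$ vanishes on $K$.
\end{proposition}

\begin{proof}
Formula (\ref{c2}) with $u=\fb$ is (\ref{sym}). Given $\gamma$, choose an index $\alpha=\beta\neq\gamma$, which is possible since $m\geq2$. For these indices, (\ref{c3}) with $u=f$ reads $-f_\gamma=-\I A_{\gamma\sigma}f_{\bar\sigma}$, which is (\ref{df}).

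Now differentiate (\ref{sym}) in the direction $T_{\bar\sigma}$ and evaluate at a point of $K$. The terms containing $\nabla A$ drop out, leaving
\[
\fb A_{\alpha\beta}\delta_{\gamma\sigma}=\fb A_{\alpha\gamma}\delta_{\beta\sigma}.
\]
The choice $\sigma=\gamma\neq\beta$ gives $\fb A_{\alpha\beta}=0$. Thus $W=|f|^2|A|^2=0$ on $K$.
\end{proof}

Contracting (\ref{sym}) with $f_{\bar\gamma}$ and using (\ref{df}), we find
\begin{equation}\label{A}
\I\,E\,A_{\alpha\beta}=f_\alpha\fb_\beta .
\end{equation}
In particular $f_\alpha\fb_\beta=f_\beta\fb_\alpha$. On $M\setminus K$, the smooth function $\psi=f_\beta f_{\bar\beta}/E$ therefore satisfies
\begin{equation}\label{psi}
f_\alpha=\psi\fb_\alpha,\qquad |\psi|=|A|,
\end{equation}
where the second equality follows by taking norms in (\ref{A}).

\begin{lemma}\label{rank}
Let $\phi$ and $\lambda$ be functions on $M\setminus K$ with $\phi_\alpha=\lambda\fb_\alpha$. Suppose that the matrix $(\phi_{\bar\beta,\alpha})$ is a multiple of the identity at every point. Then $\lambda_{\bar\alpha}=0$, and $\lambda_\alpha=\mu\fb_\alpha$ for a smooth function $\mu$ on $M\setminus K$.
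\end{lemma}

\begin{proof}
By (\ref{sys}),
\[
\phi_{\alpha,\bar\beta}=\lambda_{\bar\beta}\fb_\alpha-\lambda\fb\delta_{\alpha\beta},\qquad
\phi_{\alpha,\beta}=\lambda_\beta\fb_\alpha .
\]
The first equation, the hypothesis and (\ref{c1}) show that $(\lambda_{\bar\beta}\fb_\alpha)$ is a multiple of the identity. Its rank is at most $1<m$, so it is zero. As $E>0$, this gives $\lambda_{\bar\beta}=0$. The second equation and (\ref{c1}) give $\lambda_\alpha\fb_\beta=\lambda_\beta\fb_\alpha$, so we can take $\mu=\lambda_\beta f_{\bar\beta}/E$.
\end{proof}

The lemma applies to $(\phi,\lambda)=(f,\psi)$ and gives $\psi_{\bar\alpha}=0$ and $\psi_\alpha=\mu\fb_\alpha$. Since $\psi_{\bar\beta,\alpha}=0$, it applies again to $(\phi,\lambda)=(\psi,\mu)$. Thus on $M\setminus K$,
\begin{equation}\label{cr}
\psi_\alpha=\mu\fb_\alpha,\qquad \psi_{\bar\alpha}=\mu_{\bar\alpha}=0 .
\end{equation}

\begin{proposition}\label{key}
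We have $A=0$ and $f_\alpha=0$ on all of $M$.
\end{proposition}

\begin{proof}
We first show that $W\equiv0$. Otherwise $W$ attains a positive maximum at some point $p$, and $p\notin K$ by Proposition \ref{first}. Near $p$ the function $\psi$ has no zeros, and
\[
w=\log W=\log|\psi|^2+\log N
\]
is smooth. From (\ref{dN}), (\ref{psi}) and (\ref{cr}) we get
\[
w_\alpha=h\fb_\alpha,\qquad\text{where}\quad h=\frac{\mu}{\psi}+\frac{\psi\fb}{N}.
\]
Since $dw(p)=0$ and $E(p)>0$, we have $h(p)=0$. The conjugates of (\ref{dN}) and (\ref{psi}) are $N_{\bar\alpha}=f\fb_{\bar\alpha}$ and $\fb_{\bar\alpha}=\bar\psi f_{\bar\alpha}$. Together with (\ref{cr}) they give
\[
h_{\bar\alpha}=\psi\left(\frac{\fb}{N}\right)_{\bar\alpha}
=\psi\,\frac{N-|f|^2}{N^2}\,\fb_{\bar\alpha}
=\frac{|\psi|^2E}{N^2}\,f_{\bar\alpha}.
\]
Consequently, at $p$,
\[
w_{\alpha,\bar\alpha}=h_{\bar\alpha}\fb_\alpha+h\fb_{\alpha,\bar\alpha}
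=\frac{|\psi|^2E^2}{N^2}>0,
\]
which contradicts (\ref{test}). So $N|A|^2\equiv0$.

At each point, then, either $A=0$ or $\dbb f=0$. In both cases (\ref{df}) gives $f_\alpha=0$. By (\ref{dN}), the real function $N$ satisfies $N_\alpha=N_{\bar\alpha}=0$, and (\ref{c1}) gives $N_0=0$ as well. Hence $N$ is constant, and it is positive because $f\not\equiv0$. Therefore $A\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $f_\alpha\equiv0$, formulas (\ref{c1}) and (\ref{sys}) give $f_0=-\I f$. As $A=0$, the only second derivatives of $f$ that can be nonzero are
\[
f_{\bar\alpha,\beta}=-f\delta_{\alpha\beta},\qquad
f_{\bar\alpha,0}=f_{0,\bar\alpha}=-\I f_{\bar\alpha},\qquad f_{0,0}=-f .
\]
For $X=Z+\bar Z+tT$ as in Section 2, it follows that
\[
\nabla^2f(X,X)=-f\,g(X,X)-2\I\,t\,\bar Zf,\qquad (JX)f=-\I\,\bar Zf .
\]
By (\ref{LC}),
\[
D^2f(X,X)=\nabla^2f(X,X)-2t\,(JX)f=-f\,g(X,X).
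\]
Thus $\operatorname{Re}f$ and $\operatorname{Im}f$ both solve $D^2u=-ug$. One of them is not identically zero, and the equation then forces it to be nonconstant. By Theorem \ref{obata} we may identify $(M,g)$ with the unit sphere in $\mathbb{R}^{2m+2}$.

It remains to recognize $\theta$ and $J$. Formula (\ref{LC}) gives $D_XT=JX$, so $T$ is a Killing field. Hence $T(x)=Sx$ for a skew-symmetric matrix $S$. Since $|T|=1$, the matrix $S$ is also orthogonal, so $S^2=-I$. We can therefore identify $\mathbb{R}^{2m+2}$ isometrically with $\mathbb{C}^{m+1}$ in such a way that $S$ is multiplication by $\I$. Then $\theta=g(T,\cdot)=\theta_{\mathbb S}$. For $X\in\ker\theta$ the vector $SX$ is tangent to the sphere, so $JX=D_XT=SX$. The identification is thus a CR diffeomorphism carrying $\theta$ to $\theta_{\mathbb S}$.
\end{proof}

We close with two comparisons, neither of which is used in the proof.

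\begin{remark}\label{three}
In dimension $3$, Case and Yang \cite{CY} obtain $A=0$ by integrating the identity $\I A_{11,\bar1\bar1}=-|A|^2$. For $m\geq2$, differentiating $\I A_{\alpha\beta}=\psi\fb_\alpha\fb_\beta/E$ twice on $M\setminus K$ gives instead
\[
\I A_{\alpha\beta,\bar\beta\bar\alpha}=-m|A|^2+m(m-1)\frac{\psi\fb^2}{E}.
\]
The last term has no evident sign, so their argument does not carry over directly.
\end{remark}

\begin{remark}
Our proof bypasses one step in the arXiv version of \cite{LSW} that we could not confirm. In the divergence computed in the proof of Lemma 2 there, and in the notation used there, we find $\fb B-\frac{m+1}{2}f\overline B$ in place of $\frac12(\fb B-f\overline B)$. With this value, integration only reproduces the identity already obtained from the Bochner formula. We have not consulted the journal version, which may differ at this point.
\end{remark}

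\end{document}
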